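\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Question}{Question}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Construction}[Theorem]{Construction}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
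\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\HH}{\mathrm{H}}

\title[Almost Homogeneity \& Singular Positive Curvature]{Almost Homogeneity \& Singular Metrics of Positive Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"uller asked how far a rationally connected manifold whose tangent bundle carries a positively curved singular Hermitian metric can be from being almost homogeneous. We show that it can be arbitrarily far: in every dimension at least three there is such a manifold whose automorphism group is only two-dimensional. The codimension of the general orbit is also unbounded among Fano manifolds and in Picard number two. In contrast, we prove that the tangent bundle of a smooth projective surface is positively curved if and only if a finite \'etale cover of the surface is almost homogeneous.
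\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Since the work of Mori \cite{Mor79} and Mok \cite{Mok88}, it has been a guiding principle that positivity of the tangent bundle is explained by a group action. Its best known formulation is the conjecture of Campana--Peternell \cite{CP91} that Fano manifolds with nef tangent bundle are homogeneous; a proof was recently announced in \cite{Conv26}.

A smooth projective variety $X$ is \emph{almost homogeneous} if $\Aut^0(X)$ has a dense orbit. Its vector fields then define a positively curved \emph{singular} Hermitian metric on $\cT_X$. Whenever a bundle admits such a metric we will simply call it \emph{positively curved}. By Hosono--Iwai--Matsumura \cite{HIM22} and M\"uller \cite{Mul25}, a smooth projective variety with positively curved tangent bundle is, up to finite \'etale cover, a locally constant fibration over an abelian variety with rationally connected fibre. What remains to be understood is the fibre, and this led to the following singular counterpart of the Campana--Peternell conjecture:

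\begin{Question}[{\cite[Remark 4.4]{Mul25}}]
Let $X$ be a smooth, projective, rationally connected variety such that $\cT_X$ is positively curved. How close is $X$ to being almost homogeneous?
\end{Question}

Under the weaker assumption that $\cT_X$ is pseudo-effective, $X$ need not be almost homogeneous by an example of Matsumura--Zhong \cite[Section 6]{MZ26a}. Hermitian metrics are considerably more rigid, however: for instance, they force flat quotients to split off \cite[Theorem 1.4]{HIM22}, and in this way they do produce vector fields. Our first result is that the failure of almost homogeneity is nevertheless unbounded:

\begin{Theorem}\label{thm:examples}
Let $n\geq 3$ and $d\geq 1$ be integers. For each of the following conditions there exists a smooth, projective, rational variety $X$ with positively curved tangent bundle which satisfies it:
\begin{itemize}
\item[(1)] $\dim X=n$ and $\Aut^0(X)\cong(\C^*)^2$.
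\item[(2)] $X$ is Fano and all orbits of $\Aut^0(X)$ have codimension at least $d$.
\item[(3)] $X$ has Picard number two and all orbits of $\Aut^0(X)$ have codimension at least $d$.
\end{itemize}
\end{Theorem}

Our second result shows that the bound $n\geq3$ is sharp. It completely determines the surfaces with positively curved tangent bundle, a problem whose study was begun in \cite{HIM22}:

\begin{Theorem}\label{thm:surfaces}
The tangent bundle of a smooth projective surface $X$ is positively curved if and only if some finite \'etale cover of $X$ is almost homogeneous. In particular, a smooth rational surface has positively curved tangent bundle if and only if it is almost homogeneous.
\end{Theorem}

No regularity of the metric is assumed. Already on $\mP^1$ most positively curved metrics are not defined by vector fields, so the group action cannot simply be read off from the metric. The starting point of the proof is the following observation:

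\begin{Proposition}[= Proposition \ref{prop:log}]\label{prop:introlog}
Let $X$ be a smooth projective surface and let $D\subseteq X$ be a simple normal crossing divisor whose components have negative self-intersection. Then any positively curved singular Hermitian metric on $\cT_X$ is also one on $\cT_X(-\log D)$.
\end{Proposition}

We do not settle the weaker question of whether $-K_X$ is big in the situation of the Question, see \cite[Problem 3.12]{HIM22} and \cite{MZ26b}. It is big in all of our examples (Remark \ref{rem:big}). Nor do we know whether $X$ must carry at least one non-zero vector field.

The paper is organised as follows. Section \ref{sec:prelim} contains the facts on singular metrics that we need, including Proposition \ref{prop:introlog}. We prove Theorem \ref{thm:examples} in Section \ref{sec:examples} and Theorem \ref{thm:surfaces} in Section \ref{sec:surfaces}; these two sections are independent of each other.

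All varieties are defined over $\C$. We write $\mP(\cE)$ for the bundle of \emph{lines} in $\cE$ and abbreviate plurisubharmonic to \emph{psh}. A \emph{negative curve} on a surface is an irreducible curve of negative self-intersection.

\section{Preliminary results}\label{sec:prelim}

\subsection{Basic facts on Singular Metrics}

It will be convenient to work with the dual metric and to allow it to degenerate.

\begin{Definition}
Let $\cE$ be a holomorphic vector bundle on a connected complex manifold $X$. A \emph{psh form} on $\cE^*$ is a family $q$ of positive semi-definite Hermitian forms on the fibres of $\cE^*$ such that $q(\xi):=q(\xi,\xi)$ is psh for every local holomorphic section $\xi$. The bundle $\cE$ is \emph{positively curved} if $\cE^*$ carries a psh form with $\det q\not\equiv0$.
\end{Definition}

This is the notion used in \cite{HIM22,Mul25}; the metric on $\cE$ is the dual of $q$. For $V\in\cE$ we write $|V|^2$ for the form $\xi\mapsto|\xi(V)|^2$. For $\xi\in\cE^*$ we define $\xi^\sharp\in\cE$ by
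\[
\eta(\xi^\sharp)=q(\eta,\xi)\qquad\text{for all }\eta\in\cE^*.
\]

\begin{Remark}\label{rem:facts}
We will use the following standard properties, cf.\ \cite{Rau15}.
\begin{itemize}
\item[(i)] By polarisation, the entries of $q$ in a holomorphic frame are linear combinations of non-negative psh functions. They are therefore locally bounded and equal, at every point, to the limit of their averages over small balls. The functions $\log q(\xi)$ and $\log\det q$ are psh or identically $-\infty$. In particular, on a projective manifold the determinant of a positively curved bundle is pseudo-effective.
\item[(ii)] Psh forms can be added, pulled back along holomorphic maps, and pulled back along bundle maps $\mathcal F^*\to\cE^*$. Hence, if $\cE$ is positively curved and $\cE\to\mathcal F$ is generically surjective, then $\mathcal F$ is positively curved.
\item[(iii)] A psh form defined outside of a divisor extends across it if its entries are locally bounded near the divisor.
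\item[(iv)] If $X$ is compact, then any sequence of psh forms of supremum norm one has a subsequence converging in $L^1$ to a non-zero psh form.
\end{itemize}
Items (iii) and (iv) follow from the corresponding facts for psh functions. The limit in (iv) is non-zero by the sub-mean value inequality.
\end{Remark}

The next lemma is essentially due to Hosono and underlies the splitting theorem of \cite{HIM22}. We include a proof since we need it for degenerate forms.

\begin{Lemma}[{cf.\ \cite[Proposition 5.2]{Hos17}}]\label{lem:flat}
Let $q$ be a psh form on $\cE^*$ and let $\xi$ be a holomorphic section of $\cE^*$ such that $q(\xi)$ is constant. Then $\xi^\sharp$ is holomorphic. If $q(\xi)=1$, then $q-|\xi^\sharp|^2$ is again a psh form.
\end{Lemma}

\begin{proof}
Let $\eta$ be a local holomorphic section and put $g=q(\eta,\xi)$. The function
\[
q(\xi+t\eta)-q(\xi)=2\operatorname{Re}(tg)+|t|^2q(\eta)
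\]
is psh for all $t\in\C$. Dividing by $|t|$ and letting $t\to0$ along each ray, we obtain $\partial\bar\partial g=0$. Now replace $\eta$ by $x\eta$, where $x$ is a local coordinate function. This gives $0=\partial\bar\partial(xg)=dx\wedge\bar\partial g$, so $g=\eta(\xi^\sharp)$ is holomorphic. If $q(\xi)=1$, then $q(\eta)-|g|^2=q(\eta-g\xi)$ is psh.
\end{proof}

\subsection{Behaviour along Negative Curves}

\begin{Proposition}\label{prop:log}
Let $X$ be a smooth projective surface, let $q$ be a psh form on $\Omega^1_X$ and let $\Gamma\subseteq X$ be a negative curve with local equation $h$. Then $q(dh/h)$ is locally bounded near $\Gamma$. In particular, $q$ extends to a psh form on $\Omega^1_X(\log D)$ for any simple normal crossing divisor $D$ consisting of negative curves.
\end{Proposition}

\begin{proof}
As $\cO_X(-\Gamma)|_\Gamma$ is ample, $\cO_X(\Gamma)$ has a smooth metric whose curvature is negative near $\Gamma$, cf.\ \cite{Gra62}. Let $\sigma$ be the norm of the canonical section. Locally $\log\sigma=\log|h|+\varphi$, where $\varphi$ is smooth and strictly psh near $\Gamma$. The function
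\[
R:=q\big(\partial\log\sigma^2\big)^{1/2}
\]
is defined and locally bounded on $X\setminus\Gamma$. In each of finitely many charts covering $\Gamma$ it differs from $q(dh/h)^{1/2}$ by a bounded function.

By Taylor's formula and compactness, there are $\varepsilon,\delta,c>0$ with the following property. For every point $p$ with $0<\sigma(p)<\varepsilon$, one of the charts contains the closed ball $B$ of radius $\delta$ around $p$, and there is a holomorphic polynomial $g$ with $g(p)=0$ and
\[
\varphi\geq\varphi(p)+\operatorname{Re}g+c\qquad\text{on }\partial B.
\]
The curve $\{he^g=h(p)\}\subseteq B$ passes through $p$ and misses $\Gamma$. By the maximum principle for $q(dh/h)$ on this curve, it contains a point $p'\in\partial B$ with
\[
R(p)\leq R(p')+M\qquad\text{and}\qquad\log\sigma(p')\geq\log\sigma(p)+c,
\]
where $M$ is independent of $p$. Iterating until $\sigma\geq\varepsilon$, we find that $R=O(1+|\log\sigma|)$.

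Consequently, for every $t>0$ the function $\log q(dh/h)+t\log|h|$ extends to a psh function across $\Gamma$. Every point of $\Gamma$ has a bidisc neighbourhood $\Delta\times\Delta'$ such that $\overline\Delta\times\partial\Delta'$ misses $\Gamma$. Applying the maximum principle on the discs $\{x\}\times\Delta'$ and letting $t\to0$, we see that $q(dh/h)$ is bounded there. The last assertion follows from Remark \ref{rem:facts}(iii).
\end{proof}

\section{Fibre Bundles with few Automorphisms}\label{sec:examples}

In this section we prove Theorem \ref{thm:examples}. All examples are fibre bundles over toric varieties. The torus accounts for positivity in the horizontal directions. In the vertical directions we use a bundle of translations which is positively curved but has too few sections.

\begin{Construction}\label{con:affine}
Let $B$ be a smooth projective toric variety with torus $T$ and let
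\[
0\to\cW\to\cE\to\cO_B\to0
\]
be an exact sequence of $T$-equivariant vector bundles with $\cW$ positively curved. Consider the rational variety $\pi\colon Y=\mP(\cE)\to B$ and the divisor $H=\mP(\cW)$. The inclusion $\cW=\mathcal Hom(\cO_B,\cW)\subseteq\mathcal End(\cE)$ induces a map $\pi^*\cW\to\cT_{Y/B}$. It describes the translations of the affine bundle $Y\setminus H$, so it is an isomorphism outside of $H$ and vanishes along $H$. Since $T$ acts on $Y$ and has a dense orbit in $B$, the map
\begin{equation}\label{eq:generate}
\big(\operatorname{Lie}(T)\otimes\cO_Y\big)\oplus\pi^*\cW\longrightarrow\cT_Y
\end{equation}
is generically surjective. Thus $\cT_Y$ is positively curved by Remark \ref{rem:facts}(ii). The vector fields on $Y$ are controlled by the exact sequence
\begin{equation}\label{eq:fields}
0\to\operatorname{End}(\cE)/\C\to\HH^0(Y,\cT_Y)\to\HH^0(B,\cT_B).
\end{equation}
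\end{Construction}

Recall that an extension of $T$-equivariant bundles is equivariant as soon as its class is $T$-invariant, because $T$ is linearly reductive.

\subsection{Examples in every Dimension}

\begin{Example}\label{ex:L}
Let $B$ be the smooth projective toric surface whose rays are generated, in cyclic order, by
\[
(1,0),\ (2,1),\ (1,1),\ (0,1),\ (-1,0),\ (-2,-1),\ (-1,-1),\ (0,-1),
\]
and let $D_1,\dots,D_8$ be the corresponding curves. Since $B$ is a blow-up of the del Pezzo surface of degree six, we have $\Aut^0(B)=T$. For $N\geq1$ put
\[
L:=\cO_B\big(D_6-D_2+N(D_1+D_3+D_5+D_7)\big).
\]
A basis of $\HH^0(B,L^{\otimes m})$ is indexed by those $(u_1,u_2)\in\Z^2$ which satisfy
\[
u_2=0,\qquad2u_1+u_2=m,\qquad|u_1|\leq mN,\qquad|u_1+u_2|\leq mN.
\]
Hence
\begin{equation}\label{eq:L}
\HH^0(B,L)=0\qquad\text{and}\qquad\HH^0(B,L^{\otimes2})\neq0.
\end{equation}
In particular, $L$ is positively curved and $\Hom(L,\cO_B)=0$. The curves $D_1,D_3,D_5,D_7$ are disjoint $(-2)$-curves, so Riemann--Roch gives
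\[
h^1(B,L)\geq-\chi(B,L)=4N^2+O(N).
\]
\end{Example}

\begin{proof}[Proof of Theorem \ref{thm:examples}(1)]
Put $r=n-2$ and choose $N$ such that $\HH^1(B,L)$ contains linearly independent $T$-eigenvectors $e_1,\dots,e_r$. They define an extension
\[
0\to L^{\oplus r}\to\cE\to\cO_B\to0.
\]
It is equivariant if we linearise the $j$-th copy of $L$ in such a way that $e_j$ is invariant. By Construction \ref{con:affine}, the $n$-fold $X=\mP(\cE)$ has positively curved tangent bundle.

Let $\phi$ be an endomorphism of $\cE$. It preserves $L^{\oplus r}$ because $\Hom(L,\cO_B)=0$. After subtracting a scalar we may assume that it induces zero on $\cO_B$. The constant matrix $\phi|_{L^{\oplus r}}$ then annihilates the extension class $(e_1,\dots,e_r)$, so it vanishes by linear independence. Thus $\phi\in\Hom(\cO_B,L^{\oplus r})=0$. We conclude that $\operatorname{End}(\cE)=\C$, and \eqref{eq:fields} yields $\Aut^0(X)=T$.
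\end{proof}

\subsection{Fano Examples}

We first make the anti-canonical class of the base as positive as we like while retaining \eqref{eq:L}. The method is known as the wedge construction, cf.\ \cite{BBCG15}.

\begin{Lemma}\label{lem:wedge}
For every $r\geq1$ there exists a smooth projective toric variety $B'$ with line bundles $L$ and $A$ such that $\HH^0(B',L)=0$, $\HH^0(B',L^{\otimes 2})\neq0$, and such that $A$, $A-L$ and $-K_{B'}+rL-(r+1)A$ are ample.
\end{Lemma}

\begin{proof}
Let $B$ and $L$ be as in Example \ref{ex:L}. Choose $A$ such that $A$ and $A-L$ are ample. Then choose integers $m_1,\dots,m_8\geq1$ such that $\sum m_iD_i+rL-(r+1)A$ is ample.

The surface $B$ is the GIT quotient of $\C^8$ by the torus with character group $\Pic(B)$, acting with weights $[D_1],\dots,[D_8]$, with respect to an ample class \cite[Chapters 14 and 15]{CLS11}. Let $B'$ be the quotient, with respect to the same class, of the representation in which the $i$-th weight is repeated $m_i$ times. Semistability and the stabiliser of a point depend only on the set of weights of its non-zero coordinates. So the GIT chambers are unchanged, the action on the semistable locus is still free, and the unstable locus still has codimension at least two.

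Hence $B'$ is a smooth projective toric variety with $\Pic(B')=\Pic(B)$ and with the same ample cone, and $-K_{B'}=\sum m_i[D_i]$. On either variety a line bundle has a non-zero section precisely if it is a sum of weights. The assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(2)]
Let $r\geq\max\{3,d+1\}$ and let $B',L,A$ be as in Lemma \ref{lem:wedge}. We apply Construction \ref{con:affine} to $\cE=L^{\oplus r}\oplus\cO_{B'}$, using the same linearisation on all copies of $L$. Then $H=B'\times\mP^{r-1}$. Fix a smooth cubic hypersurface $Z_0\subseteq\mP^{r-1}$ and let $X\to Y$ be the blow-up of $Z=B'\times Z_0$, with exceptional divisor $E$. The torus preserves $Z$ and the translations vanish along $Z$. Hence \eqref{eq:generate} lifts to $X$, and $\cT_X$ is positively curved.

To see that $X$ is Fano, we suppress pull-backs and put $\Lambda=H+A$. This divisor is ample and globally generated on $Y$, since its direct image is $(A-L)^{\oplus r}\oplus A$. The subvariety $Z$ is the complete intersection of $H$ and of the cone over $Z_0$, which has class $3(H+L)$. Both
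\[
3\Lambda-H=2\Lambda+A\qquad\text{and}\qquad3\Lambda-3(H+L)=3(A-L)
\]
are globally generated. Therefore $3\Lambda-E$ is nef, and $t\Lambda-E$ is ample for all $t>3$. Since $-K_Y=-K_{B'}+(r+1)H+rL$, it follows that
\[
-K_X=\big((r+1)\Lambda-E\big)+\big(-K_{B'}+rL-(r+1)A\big)
\]
is ample.

By Blanchard's lemma, $G=\Aut^0(X)$ acts compatibly on $Y$ and on $B'$. It preserves $Z$, and hence also the fibrewise linear span $H$ of $Z$. The induced action on the second factor of $H=B'\times\mP^{r-1}$ is trivial, because $Z_0$ has only finitely many projective automorphisms. As $\HH^0(B',L)=0$, the zero section is the only section of $Y\setminus H\to B'$, so $G$ preserves it too. The fibrewise linear projection from the zero section therefore gives a dominant $G$-invariant map $X\dashrightarrow\mP^{r-1}$. Thus general orbits, and hence all orbits, have codimension at least $r-1\geq d$.
\end{proof}

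\subsection{Examples of Picard Number Two}

On $\mP^2$ no line bundle satisfies \eqref{eq:L}. Instead, we use a Griffiths positive toric vector bundle whose sections span a subsheaf of small rank. For earlier examples of ample toric bundles which are not globally generated see \cite{HMP10,DJS18}.

\begin{proof}[Proof of Theorem \ref{thm:examples}(3)]
Put $r=d+9$ and $k=2r+4$, and define a toric vector bundle $\cQ$ on $\mP^2$ by
\[
0\to\cO(-k)\xrightarrow{(x^k,\,y^k,\,z^k)}\cO^{\oplus3}\to\cQ\to0.
\]
Since $x^k,y^k,z^k$ are linearly independent, $\Hom(\cQ,\cO)=0$. Moreover, an endomorphism of $\cQ$ lifts to a constant matrix with eigenvector $(x^k,y^k,z^k)$, so $\operatorname{End}(\cQ)=\C$.

For $i=0,1$ we have $\HH^1(\cQ(i))=\HH^2(\cO(i-k))$. This space has a basis consisting of the Laurent monomials of degree $i-k$ in which all three exponents are negative. The classes
\[
e_j=x^{-2j}y^{-2(r+1-j)}z^{-2}\in\HH^1(\cQ),\qquad j=1,\dots,r,
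\]
define an extension
\[
0\to\cQ(1)\to\cW\to\cO(1)^{\oplus r}\to0,
\]
which is equivariant for suitable linearisations of the copies of $\cO(1)$. The $3r$ classes $xe_j,ye_j,ze_j$ are distinct basis elements of $\HH^1(\cQ(1))$. So the connecting homomorphism is injective, and all sections of $\cW$ lie in $\cQ(1)$.

The bundle $\cQ(1)$ is a quotient of $\cO(1)^{\oplus3}$ and hence Griffiths positive. By an observation of Umemura \cite{Ume73}, so is $\cW$. Indeed, multiplying the extension class by a small non-zero number does not change $\cW$, but brings its $\bar\partial$-operator arbitrarily close to that of the direct sum, and Griffiths positivity is an open condition. Thus Construction \ref{con:affine} applies to $\cE=\cW\oplus\cO$. The variety $X=\mP(\cE)$ has Picard number two and positively curved tangent bundle.

Let $p\colon\cE\to\cO(1)^{\oplus r}$ be the projection and let $\gamma\colon X\dashrightarrow\mP^{r-1}$ be the induced dominant map. Consider an endomorphism $\phi$ of $\cE$. It preserves $\cW$, since $\Hom(\cW,\cO)=0$, and it preserves $\cQ(1)$, since $\Hom(\cQ,\cO)=0$. After subtracting a scalar it vanishes on $\cQ(1)$. The matrix it induces on $\cO(1)^{\oplus r}$ then annihilates $(e_1,\dots,e_r)$, so $p\circ\phi$ vanishes on $\cW$. It also vanishes on the summand $\cO$, since $p$ kills all global sections of $\cE$. Hence $p\circ\phi=0$, so the vector field defined by $\phi$ is tangent to the fibres of $\gamma$.

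By \eqref{eq:fields}, at a general point the image of $\HH^0(X,\cT_X)$ under $d\gamma$ has dimension at most $h^0(\cT_{\mP^2})=8$. All orbits therefore have codimension at least $r-9=d$.
\end{proof}

\begin{Remark}\label{rem:big}
In Construction \ref{con:affine} we have
\[
-K_Y=(\rk\cW+1)H+\pi^*(\det\cW-K_B).
\]
Here $H$ is effective and relatively ample and $\det\cW-K_B$ is big, so $-K_Y$ is big. Hence all of the above examples have big anti-canonical divisor.
\end{Remark}

\section{Surfaces with Positively Curved Tangent Bundle}\label{sec:surfaces}

The main work in the proof of Theorem \ref{thm:surfaces} lies in the rational case:

\begin{Theorem}\label{thm:rational}
A smooth projective rational surface with positively curved tangent bundle is almost homogeneous.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
Suppose that a finite \'etale cover $X'\to X$ is almost homogeneous, and let $V_1,V_2$ be generically independent vector fields on $X'$. Summing $|V_1|^2+|V_2|^2$ over the sheets shows that $\cT_X$ is positively curved.

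Conversely, assume that $\cT_X$ is positively curved. By \cite[Theorem 1.1]{HIM22} there is a smooth morphism $X\to Y$ with rationally connected fibres onto a finite \'etale quotient of an abelian variety. If $\dim Y=2$ then $X=Y$, and if $\dim Y=0$ then Theorem \ref{thm:rational} applies. If $\dim Y=1$, then $X\to Y$ is the Albanese map, which is locally constant by \cite[Theorem 1.3]{Mul25}. This means that $X=(\C\times\mP^1)/\Z^2$ for some homomorphism $\Z^2\to\mathrm{PGL}_2(\C)$. After a finite \'etale cover its image lies in a connected commutative subgroup, and so it fixes a non-zero vector field on $\mP^1$. This field and the constant field on $\C$ descend to the cover, which is thus almost homogeneous.
\end{proof}

For the remainder of this section, $X$ is a smooth projective rational surface and $q$ is a psh form on $\Omega_X^1$ with $\det q\not\equiv0$. \emph{We assume that $X$ is not almost homogeneous} and aim for a contradiction. Thus any two vector fields on $X$ are pointwise linearly dependent. As $X$ is not toric, its Picard number is at least three.

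A \emph{ruling} is a morphism $X\to\mP^1$ with general fibre $\mP^1$. The proof has three steps:
\begin{itemize}
\item[(1)] Given any ruling, determine the negative curves on $X$ and the pseudo-effective cone.
\item[(2)] Construct a vector field which is not tangent to the fibres of the ruling.
\item[(3)] Show that some ruling has a non-zero vector field tangent to its fibres. Together with (2) this is a contradiction.
\end{itemize}

\subsection{Step 1: The Negative Curves}

Fix any ruling $z\colon X\to\mP^1$ and denote its fibres by $F_t$. It has a section $C$ with $C^2=-k<0$. Indeed, $X$ is obtained from a Hirzebruch surface over $\mP^1$ by at least one blow-up. We take the strict transform of the negative section or, in the case of $\mP^1\times\mP^1$, of a constant section through a centre of blow-up.

The function $a:=q(dz)$ is psh over $\C$ and hence constant along the fibres. We regard it as a subharmonic function $a\not\equiv0$ on $\C$. Choose the coordinate such that $F_\infty$ is singular. All components of singular fibres are negative curves. So if $F_t$ is another singular fibre, then $a/|z-t|^2$ is bounded by Proposition \ref{prop:log}, and hence constant. This can happen for at most one $t\in\C$, which we take to be $t=0$. Thus the number $s$ of singular fibres is one or two, and
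\begin{equation}\label{eq:s2}
s=2\quad\Longrightarrow\quad q(dz/z)\text{ is a positive constant.}
\end{equation}

The component of a singular fibre which meets $C$ has multiplicity one, so all other components can be contracted. This gives a morphism $X\to\mF_k$ which is an isomorphism near $C$. Let $w$ be a fibre coordinate on the line bundle $\mF_k\setminus C$ over $\C$, so that $w/z^k$ is a fibre coordinate near $z=\infty$.

Let $D$ be the union of $C$ and the singular fibres. It is a simple normal crossing divisor, and $(z,w)$ identifies $X\setminus D$ with $\C^2$ if $s=1$ and with $\C^*\times\C$ if $s=2$. We put
\[
\cE:=\cT_X(-\log D)
\]
and let $\cS\subseteq\cE$ be the line subbundle of vector fields tangent to the fibres. Let $D_j$ denote the components of the singular fibres and $m_j$ their multiplicities. As a rational section of $\cS$, the field $\partial_w$ has divisor
\[
\dv(\partial_w)=C+\sum k_jD_j,\qquad k_j\in\Z.
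\]

By Proposition \ref{prop:log}, $q$ is a psh form on $\cE^*$. We fix a smooth metric $\|\cdot\|$ on $\cE$; for sections of $\cE$ the word \emph{bounded} refers to this metric. We will repeatedly use the following two facts.
\begin{itemize}
\item Vectors $V$ with $|V|^2\leq q$ are uniformly bounded. By Cauchy--Schwarz this applies to $V=\xi^\sharp$ whenever $q(\xi)\leq1$.
\item A rational section of $\cE$ which is uniformly bounded on a sequence of fibres $F_{t_\nu}$ with $t_\nu\to\infty$ has no pole along $F_\infty$.
\end{itemize}
By the first fact and Lemma \ref{lem:flat}, if $\xi$ is a rational one-form such that $q(\xi)$ is constant, then $\xi^\sharp$ is a global vector field.

\begin{Lemma}\label{lem:cone}
Every negative curve on $X$ is a component of $D$. Moreover, a pseudo-effective divisor supported on $D$ is effective if $s=1$, and becomes effective after adding a real multiple of $\dv(z)$ if $s=2$.
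\end{Lemma}

\begin{proof}
Suppose that $\Gamma\not\subseteq D$ is a negative curve, with irreducible equation $P\in\C[z,w]$. As $\Gamma$ is not a fibre, $\partial_wP\neq0$. Put $\eta=dP/P$. The divisor of $P$ consists of negative curves, so the psh function $q(\eta)$ is bounded by Proposition \ref{prop:log}. It is therefore a positive constant, say $q(\eta)=1$. Hence $V=\eta^\sharp$ is a global vector field with $V(P)=P$. If $s=2$, then $(dz/z)^\sharp$ is another one by \eqref{eq:s2}. The two are generically independent because $\det q\not\equiv0$, a contradiction.

Let $s=1$. By Lemma \ref{lem:flat}, $q'=q-|V|^2$ is a psh form on $\cE^*$. It is non-zero and annihilates $dP$. On a Zariski open set we can thus write
\[
q'=a'\,|W|^2,\qquad W=\partial_z-\frac{\partial_zP}{\partial_wP}\,\partial_w,\qquad a'=q'(dz).
\]
As before, $a'\not\equiv0$ is a function of $z$ alone, and $\log a'$ is subharmonic. Since $\sqrt{a'}\,W$ is bounded, the poles of $W$ as a section of $\cE$ lie in fibres. Let $p\in\C[z]$ be an equation of its polar divisor over $\C$. Then $a'/|p|^2$ is locally bounded, and hence subharmonic on $\C$. By the maximum principle it is bounded away from zero along some sequence $t_\nu\to\infty$. So $pW$ is uniformly bounded on the fibres $F_{t_\nu}$ and is therefore a global vector field. As $W(P)=0$, it is generically independent of $V$. This contradiction proves the first assertion.

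Next, the components of $D$ generate $\Pic(X)$, and the relations among them come from the units on $X\setminus D$. So it suffices to show that every extremal ray of the pseudo-effective cone is spanned by a negative curve. Suppose that a class $\alpha$ spans an extremal ray for which this fails. By Zariski decomposition $\alpha$ is nef. Since the components of $D$ generate $\Pic(X)$, we get $D\cdot\alpha>0$. Moreover, $-(K_X+D)=\det\cE$ is pseudo-effective, so $K_X\cdot\alpha<0$. But on a surface of Picard number at least three every $K_X$-negative extremal ray is spanned by a $(-1)$-curve, a contradiction.
\end{proof}

\subsection{Step 2: Existence of a Horizontal Vector Field}

\begin{Proposition}\label{prop:horizontal}
There exists a vector field on $X$ which is not tangent to the fibres of $z$.
\end{Proposition}

If $s=2$ we can take $(dz/z)^\sharp$, so for the proof we assume that $s=1$. The idea is to find a vector field along $C$ first, and then to extend it along the fibres with uniform bounds.

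The form $\eta=dw/w$ is a holomorphic section of $\cE^*$ near $C$. As $C$ is compact, $c:=q(\eta)|_C$ is a constant. By Lemma \ref{lem:flat}, applied to $\cE|_C$, the function
\[
p(z):=q(dz,\eta)|_C
\]
is holomorphic on $\C$. Since $|p|^2\leq ca=O(|z|^2)$ at infinity, $p$ is a polynomial.

Now fix $t\in\C$ with $a(t)>0$ and work on the fibre $F_t$. There $q(dz)$ is constant, so $dz^\sharp$ is a holomorphic section of $\cE|_{F_t}$ by Lemma \ref{lem:flat}. Evaluating $\eta$ on it at the point $w=\infty$, we find that
\[
dz^\sharp=a\,\partial_z+(b+\bar pw)\,\partial_w\qquad\text{for some }b=b(t)\in\C.
\]
Completing the square gives
\[
q=a^{-1}|dz^\sharp|^2+e^{2\psi}|\partial_w|^2,\qquad e^{2\psi}=a^{-1}\det q,
\]
where the determinant is taken in the frame $dz,dw$. In particular,
\begin{equation}\label{eq:bounded}
a^{-1/2}\,dz^\sharp\quad\text{and}\quad e^\psi\,\partial_w\quad\text{are bounded on $F_t$, uniformly in $t$.}
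\end{equation}
The function $\psi$ is subharmonic in $w$ or identically $-\infty$. Computing the determinant in the frame $dz,\eta$ instead shows that $\psi-\log|w|$ extends subharmonically to $w=\infty$. Its value there is $\log A$, where $A=A(t)\geq0$ is given by
\begin{equation}\label{eq:A}
A^2=c-|p|^2/a.
\end{equation}

The following estimate is the heart of the argument.

\begin{Lemma}\label{lem:capacity}
There exists $w_0=w_0(t)\in\C$ such that $A^2(w-w_0)\,\partial_w$ is bounded on $F_t$, uniformly in $t$.
\end{Lemma}

\begin{proof}
Put $\varrho=\|\partial_w\|^{-1}$. Locally on $X$, the field $\partial_w$ is a generator of $\cS$ times a Laurent monomial in the equations of the components of $D$. Hence $\partial\log\varrho$ is a bounded section of $\cE^*$. This gives $|\partial_w\log\varrho|=O(1/\varrho)$, so $\varrho$ is Lipschitz in $w$ with a constant independent of $t$. Since $\varrho\to\infty$ as $w\to\infty$, it attains its minimum on $F_t\setminus C$ at some point $w_0$.

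Let $w_1\neq w_0$ and put $R=|w_1-w_0|$ and $r=\varrho(w_1)\geq\varrho(w_0)$. Consider the lemniscate
\[
\Lambda=\big\{w\in\C:\ |w-w_0|\,|w-w_1|=rR\big\}.
\]
At any point of $\Lambda$ one of the two factors is at least $R/2$, so the other is at most $2r$. By the Lipschitz bound and \eqref{eq:bounded}, we thus have $e^\psi\leq Mr$ on $\Lambda$, with $M$ independent of $t$ and $w_1$. The function
\[
\psi-\tfrac12\log|w-w_0|-\tfrac12\log|w-w_1|
\]
is subharmonic on $F_t\setminus\{w_0,w_1\}$ and takes the value $\log A$ at infinity. The maximum principle outside of $\Lambda$ yields $A\leq Mr/\sqrt{rR}$. Therefore $A^2R/r\leq M^2$, and the left-hand side is the norm of $A^2(w-w_0)\partial_w$ at $w_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:horizontal}]
Choose $t_\nu\to\infty$ such that $a(t_\nu)$ is bounded away from zero, and put
\[
V:=\begin{cases}p(z)\,\partial_z+cw\,\partial_w&\text{if }c>0,\\ \partial_z&\text{if }c=0.\end{cases}
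\]
We claim that there are numbers $\beta_\nu\in\C$ such that
\begin{equation}\label{eq:beta}
V+\beta_\nu\,\partial_w\quad\text{is bounded on $F_{t_\nu}$, uniformly in $\nu$.}
\end{equation}
If $c=0$ then $p=0$, and the bounded field $a^{-1}dz^\sharp$ has this form. If $c>0$, then by \eqref{eq:A} the field
\[
\frac pa\,dz^\sharp+A^2(w-w_0)\,\partial_w
\]
has this form. It is bounded by \eqref{eq:bounded}, the inequality $|p|^2\leq ca$ and Lemma \ref{lem:capacity}.

Next we interpolate the $\beta_\nu$ by a polynomial, up to an admissible error. Let $D_j$ be a component of $F_\infty$ for which $\mu:=k_j/m_j$ is minimal. Then $\|\partial_w\|=O(|z|^{-\mu})$ near $F_\infty$. Let $\Delta$ be a small disc meeting $D_j$ transversally in a general point, and let $\xi$ be a holomorphic section of $\cE^*|_\Delta$ which is nowhere zero on $\cS$. Then $|\xi(\partial_w)|$ is comparable to $|z|^{-\mu}$ on $\Delta$. By \eqref{eq:beta}, the meromorphic function $\beta=-\xi(V)/\xi(\partial_w)$ on $\Delta$ satisfies
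\[
\beta(x)-\beta_\nu=O(|t_\nu|^\mu)\qquad\text{for all }x\in\Delta\cap F_{t_\nu}.
\]
Averaging $\beta$ over the $m_j$ sheets of $z|_\Delta$ gives a function $\tilde\beta(z)$, meromorphic at infinity, which satisfies the same estimate. Hence $V+\tilde\beta\,\partial_w$ is uniformly bounded on the fibres $F_{t_\nu}$.

Write $\tilde\beta=g+O(1/z)$ with $g\in\C[z]$. As $\det\cE$ is pseudo-effective, Lemma \ref{lem:cone} shows that $\partial_z\wedge\partial_w$ is a holomorphic section of $\det\cE$. Contracting it with $dz/z$, we see that $z^{-1}\partial_w$ is bounded near $F_\infty$. Thus $V+g\,\partial_w$ is also uniformly bounded on the fibres $F_{t_\nu}$, and so it is a global vector field on $X$.

This finishes the proof unless $c>0$ and $p=0$. In that case we use the coordinates $z$ and $u=w+g/c$. The field just constructed is $cu\,\partial_u$, so the scalings of $u$ act on $X$. They preserve each valuation $\ord_{D_j}$. By Vandermonde, it follows that
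\[
\ord_{D_j}\Big(\sum_iP_i(z)u^i\Big)=\min_i\big(i\ord_{D_j}(u)-m_j\deg P_i\big).
\]
The derivation $z\partial_z$ does not decrease this valuation, so it has no pole along any $D_j$. It is therefore a global vector field of the required kind.
\end{proof}

The ruling was arbitrary and $X$ is not almost homogeneous, so we obtain:

\begin{Corollary}\label{cor:novertical}
No non-zero vector field on $X$ is tangent to the fibres of a ruling. \qed
\end{Corollary}

\subsection{Step 3: End of the Proof}

We keep the notation of Step 1, with $s\in\{1,2\}$. The linear algebraic group $G=\Aut^0(X)$ is non-trivial by Proposition \ref{prop:horizontal}. It preserves every component of $D$ and acts on the base $\mP^1$. By Corollary \ref{cor:novertical}, the latter action has finite kernel.

\begin{Lemma}\label{lem:torus}
The group $G$ is isomorphic to $\C^*$.
\end{Lemma}

\begin{proof}
It suffices to show that $G$ contains no additive group, for then it is a torus mapping to $\mathrm{PGL}_2(\C)$ with finite kernel. Suppose that it does. This subgroup has only one fixed point on $\mP^1$, so $s=1$. It is generated by a field
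\[
V=\partial_z+(g_0+g_1w)\,\partial_w,\qquad g_0,g_1\in\C[z].
\]
An algebraic action of the additive group on $\C^2$ has Jacobian one, so $g_1=0$. Let $g$ be a primitive of $g_0$ and put $u=w-g$. In the coordinates $z,u$ we have $V=\partial_z$.

By Corollary \ref{cor:novertical}, the section $\partial_u$ of $\cE$ has a pole along some $D_j\subseteq F_\infty$, whereas $\partial_z$ has none. Up to sign, $\partial_u$ and $\partial_z$ are the contractions of $\partial_z\wedge\partial_u$ with $dz$ and $du$ respectively. Measuring orders along $D_j$ in $\cE^*$, we infer that
\[
\ord(du)>\ord(dz)=\ord(z).
\]
Now $\ord(z)<0$, and $\ord(du)=\ord(u)$ unless $\ord(u)=0$. In either case $u/z$ vanishes along $D_j$. Since $w/z^k$ has no pole along $D_j$, it follows that $\deg g\leq k$. Thus $u$ is itself an admissible choice of the coordinate $w$, and we may assume that $u=w$.

For $i\geq0$ we regard $\mF_i$ as the compactification of $\C^2$ with fibre coordinate $w/z^i$ near $z=\infty$. Suppose that $i\geq1$ and that $X\dashrightarrow\mF_i$ is a morphism. It contracts $D_j$ to the point $1/z=w/z^i=0$. It therefore factors through the blow-up of this point, which dominates $\mF_{i-1}$. Starting from $i=k$, we obtain a morphism $X\to\mF_0=\mP^1\times\mP^1$. So $w$ is a ruling of $X$. But $V$ is tangent to its fibres, contradicting Corollary \ref{cor:novertical}.
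\end{proof}

After translating $z$ in case $s=1$, we may assume that the fixed points of $G$ on $\mP^1$ are $0$ and $\infty$.

\begin{Lemma}\label{lem:psef}
The line bundle $\cS$ is pseudo-effective.
\end{Lemma}

\begin{proof}
Let $\theta\geq0$ be the Lelong number of $\frac12\log a$ at $z=0$. Since $a=O(|z|^2)$ at infinity, we have $\theta\leq1$. If $\theta=1$, then $q(dz/z)$ is constant. In this case $q$ shows that $\cT_X(-\log(D\cup F_0))$ is positively curved, and the determinant of this bundle is $\cS$.

Suppose that $\theta<1$, so that $s=1$ by \eqref{eq:s2}. Choose elements of $G$ which cover $z\mapsto\tau_\nu z$ with $\tau_\nu\to0$. Let $q_\nu$ be the corresponding pull-backs of $q$, rescaled to have supremum norm one on $\cE^*$. By Remark \ref{rem:facts}(iv) we may assume that they converge to a psh form $q_\infty\neq0$ on $\cE^*$. If $q_\infty(dz)\equiv0$, then $q_\infty$ descends to a non-zero psh form on $\cS^*$ and we are done.

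Otherwise, the subharmonic functions
\[
\tfrac12\log q_\nu(dz)=\tfrac12\log a(\tau_\nu z)+\mathrm{const}_\nu
\]
converge to $\frac12\log q_\infty(dz)$ in $L^1_{\mathrm{loc}}(\C)$. Their Riesz measures converge to $\theta\delta_0$. Hence $\frac12\log q_\infty(dz)-\theta\log|z|$ is harmonic on $\C$. It is bounded above by $O(\log|z|)$ at infinity, so it is constant. In other words, $q_\infty(z^{-\theta}dz)$ is a positive constant for each local branch of $z^{-\theta}$. We apply Lemma \ref{lem:flat} to $q_\infty$ and find that
\[
W:=dz^\sharp/q_\infty(dz)
\]
is holomorphic over $\C^*$ and satisfies $\|W\|=O(|z|^{-\theta})$ there. As $0\leq\theta<1$ and $F_0$ is reduced, $W$ extends to a vector field on $X$. But $W(z)=1$, whereas $G$ fixes $0\in\mP^1$. So this case does not occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
If $s=1$, then $\partial_w$ is a global vector field by Lemmas \ref{lem:psef} and \ref{lem:cone}. This contradicts Corollary \ref{cor:novertical}, so $s=2$ and $\cS=-(K_X+D)$. By the same two lemmas, the compact interval
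\[
I:=\big\{\lambda\in\mathbb R:\ \dv(\partial_w)+\lambda\dv(z)\geq0\big\}
\]
is non-empty. It contains no integer $\lambda$, as otherwise $z^\lambda\partial_w$ would contradict Corollary \ref{cor:novertical}.

We claim that $F_0$ contains a curve which is fixed pointwise by $G$. If not, then every component of $F_0$ has exactly two fixed points, and so it meets at most two other components of $D$. Hence $C\cup F_0$ is a chain $C,D_1,\dots,D_\ell$. By adjunction,
\[
\cS\cdot D_j=0\quad\text{for }j<\ell,\qquad\cS\cdot D_\ell=1.
\]
Since $\cS\cdot F_0=1$, this implies $m_\ell=1$. Let $\lambda=\min I$ and consider the effective divisor $Z=\dv(\partial_w)+\lambda\dv(z)$, which is numerically equivalent to $\cS$. By minimality, some $D_j\subseteq F_0$ has coefficient zero in $Z$. If $j<\ell$, then $Z\cdot D_j=0$ forces the coefficient of $D_{j+1}$ to vanish as well. So the coefficient $k_\ell+\lambda$ of $D_\ell$ is zero and $\lambda$ is an integer, which is absurd. This proves the claim. In the same way, using $\max I$, we find a pointwise fixed curve in $F_\infty$.

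By \cite{BB73}, a fixed curve of a $\C^*$-action on a smooth projective surface is the source or the sink, and it has an invariant Zariski open neighbourhood which is a line bundle over it. In our situation both the source and the sink are curves. The closures of the general orbits of $G$ are therefore pairwise disjoint smooth rational curves. They have self-intersection zero, so they are fibres of a ruling of $X$. The vector field generating $G$ is tangent to this ruling, which contradicts Corollary \ref{cor:novertical}.
\end{proof}

\end{document}
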